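\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Prob}{\mathbb P}
\newcommand{\CC}{\mathcal C}
\newcommand{\LL}{\mathcal L}
\newcommand{\BB}{\mathcal B}
\newcommand{\NN}{\mathcal N}
\newcommand{\id}{\mathrm{id}}
\newcommand{\MI}{\mathrm I}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title[A multifractal analysis on planar curves]{A multifractal analysis for Diophantine growth rates on planar curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a planar $C^2$ curve which is not straight inherits the multifractal spectra of simultaneous Diophantine approximation from the plane. If a level set has Hausdorff dimension $d$, then the curve meets it in dimension exactly $\max\{0,d-1\}$. This holds for every such curve and throughout the spectrum. It applies to the L\'evy constant of best approximations, and to Birkhoff averages along diagonal orbits with sublinear cusp excursions in the space of lattices. For instance, the points of the curve which are singular on average and not very well approximable have dimension $1/3$.
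\end{abstract}

\maketitle

\section{Introduction and statements of results}

The subject of this paper is the multifractal analysis of Diophantine growth rates for points confined to a curve in the plane.

We first recall the situation on the real line. By the theorem of Khintchin and L\'evy, the continued fraction denominators of almost every $\zeta\in\R$ satisfy $2\ln q_n(\zeta)/n\to\chi:=\pi^2/(6\ln2)$. Following partial results in \cite{PW}, Kesseb\"ohmer and Stratmann \cite{KS} determined the spectrum
\[
\tau_D(\alpha):=\dim_H\{\zeta:2\ln q_n(\zeta)/n\to\alpha\},\qquad\alpha>\alpha_0:=2\ln\tfrac{1+\sqrt5}2 .
\]
It is real-analytic, equals $1$ at $\chi$, and decreases to $1/2$ on $[\chi,\infty)$.

For $x\in\R^2$ the place of the continued fraction is taken by the best approximation denominators $1=q_0<q_1<\cdots$. These are the integers at which the Euclidean distance $d_n:=\dist(q_nx,\Z^2)$ reaches a new strict minimum. Consider the level sets
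\[
\LL(\alpha):=\Big\{x\in\R^2:\lim_{n\to\infty}\frac{\ln q_n}n=\lim_{n\to\infty}\frac{2\ln d_n}{-n}=\alpha\Big\},\qquad\tau(\alpha):=\dim_H\LL(\alpha),
\]
where $\dim_H\emptyset:=0$. Cheung and Chevallier \cite{CC} showed that one of them has full measure.

A basic question of Diophantine approximation on manifolds is which metrical statements survive when $x$ is restricted to a curve, such as $x=(s,s^2)$. By Marstrand's slicing theorem one expects the dimension of a level set to drop by one. That theorem concerns typical members of a family, however, and says nothing about a given curve. Our first result shows that every curve which is not straight behaves as expected.

By an \emph{arc} we mean a regular $C^2$ arc in $\R^2$. We call it \emph{admissible} if it is not contained in a line, or if it lies on a line $\{(s,as+b)\}$ with
\begin{equation}\label{dio}
\inf_{q\ge1}q^2\dist(q(a,b),\Z^2)>0 .
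\end{equation}

\begin{thm}\label{main1}
For every admissible arc $\CC$ and every $\alpha\in(0,\infty)$,
\[
\dim_H(\CC\cap\LL(\alpha))=\max\{0,\tau(\alpha)-1\}.
\]
Moreover, $\tau(\alpha)\ge\frac23(1+\tau_D(\alpha))$ for $\alpha>\alpha_0$. In particular, the dimension above is positive for all $\alpha\ge\chi$.
\end{thm}

The formula is a case of a theorem on the space $X=G/\Gamma$ of unimodular lattices, where $G=\SL_3(\R)$ and $\Gamma=\SL_3(\Z)$. We write $\log$ for the logarithm to base $2$, and put
\[
a_t:=\operatorname{diag}(2^{t/3},2^{t/3},2^{-2t/3}),\qquad u(x):=\begin{pmatrix}\id&x\\0&1\end{pmatrix},
\]
so that $a_tu(x)a_{-t}=u(2^tx)$. The \emph{height} $\hgt(y)$ of $y\in X$ is the least value of $\log\max\{\|g\|,\|g^{-1}\|\}$ with $g\Z^3=y$. If $\lambda_1(y)$ is the length of a shortest non-zero vector, then $-\log\lambda_1\le\hgt\le-2\log\lambda_1+O(1)$. Recall that $x$ is not very well approximable if and only if $\hgt(a_tu(x)\Z^3)=o(t)$.

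A non-zero $v=(v_+,v_3)\in y$ is \emph{minimal} if no non-zero $v'\in y$ satisfies $|v_+'|\le|v_+|$ and $|v_3'|\le|v_3|$ with one inequality strict. Its \emph{time} is $\log(|v_3|/|v_+|)$. Let $\NN(y)$ be the number of such times in $[0,1)$. At its time a minimal vector is shortest for the norm $\max\{|v_+|,|v_3|\}$, so $\NN$ is bounded.

An \emph{observable} $\varphi$ is either $\NN$, or a bounded function from $X$ to a Banach space such that $\varphi(gy)-\varphi(y)\to0$ as $g\to\id$, uniformly in $y$. Given $\varphi$ and a value $\beta$, let
\[
E(y):=\Big\{x\in\R^2:\hgt(a_tu(x)y)=o(t),\ \ \frac1t\sum_{j=0}^{t-1}\varphi(a_ju(x)y)\to\beta\Big\}.
\]

\begin{thm}\label{main2}
The number $\mathfrak d:=\max\{0,\dim_HE(y)-1\}$ does not depend on $y\in X$, and every arc $\CC$ satisfies
\[
\dim_H(\CC\cap E(y))\le\mathfrak d .
\]
Equality holds if $\CC$ is not contained in a line. For $y=\Z^3$ it holds for every admissible arc.
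\end{thm}

We record two explicit cases. Here $x$ is \emph{singular on average} if $a_tu(x)\Z^3$ visits each compact set with frequency zero.

\begin{cor}\label{cor}
Let $\CC$ be an admissible arc.
\begin{enumerate}
\item Let $\mu$ be an ergodic $a_1$-invariant probability measure on $X$ whose entropy in bits is $h\in[0,2]$. The set of $x\in\CC$ for which $u(x)\Z^3$ is generic for $\mu$ has dimension $\max\{0,h-1\}$.
\item The set of $x\in\CC$ which are singular on average and not very well approximable has dimension $1/3$.
\end{enumerate}
\end{cor}

No Gauss map is available here, and the proof does not use transfer operators. Instead, we magnify a curve about a random point and reduce modulo $\Gamma$, which produces a random line in the projective plane. The main step is to show that if the point has \emph{any} positive dimension, then this line has full dimension $2$. This allows us to transfer subsets of positive dimension from one curve to another.

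The plan is as follows. Section 2 describes the coding of orbits by elements of $\Gamma$, and Section 3 contains the main step. Section 4 relates Birkhoff sums to lines. Theorem \ref{main2} is proved in Section 5, and Theorem \ref{main1} and Corollary \ref{cor} in Section 6.

Throughout, $\vol$ is the invariant probability measure on $X$, $u_r:=u((r,0))$, and $\sigma\in(0,1)$ is a fixed exponent. Constants $C$, and those implied by $O(\cdot)$, $\ll$ and $\asymp$, may depend on $\sigma,\varphi,\beta$ and on a fixed arc and base lattice. They do not depend on $n,T,\varepsilon,\kappa$ unless this is indicated. Times are rounded to integers, and always $n\ge1$.

\begin{rem}
For Lebesgue-typical points of curves we refer to \cite{KM} and \cite{SW}. Badly approximable points on planar curves have full dimension \cite{BV}. The dimension of well approximable points on such curves was found in \cite{BDV}, for a range of exponents, by counting rational points. Singular vectors in the plane have dimension $4/3$ (\cite{Ch}, and \cite{KKLM} for singularity on average), and upper bounds on affine subspaces are given in \cite{SY}. We know of no earlier formula, on a given non-degenerate curve, for a Birkhoff or L\'evy level set of intermediate dimension. The inequality in Theorem \ref{main2} is an analogue of Furstenberg's slicing conjecture, proved in \cite{Sh} and \cite{Wu}.

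Our deepest input is the Furstenberg set estimate of Ren and Wang \cite{RW}. The independence of past and future in Section 3 is in the spirit of \cite{LY}, and the use of two transversals there recalls an argument of Elekes \cite{El}.
\end{rem}

\begin{rem}
Some hypothesis on lines is needed for equality. If $(a,b)$ has simultaneous exponent greater than $2$, then all points of the line are very well approximable \cite{Kl}. The height condition is needed for the inequality, since all points of a rational line are singular. We do not decide whether it can be dropped for curves with non-vanishing curvature, and we do not compute the planar function $\tau$ itself.
\end{rem}

\section{The geometry of the coding along a line}

\subsection{Frames and codes}
An \emph{$n$-bounded orbit} is a family $(F_t)$ in $G$, indexed by an interval of integers, such that $\|F_t^{\pm1}\|\le2^n$ and
\[
\gamma_{s,t}:=F_ta_{t-s}F_s^{-1}\in\Gamma .
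\]
Thus $F_t^{-1}\Z^3=a_{t-s}F_s^{-1}\Z^3$. The frame $F_t$ defines two points and two lines in the real projective plane,
\[
\xi_t:=F_t\langle e_3\rangle,\quad w_t:=F_t\langle e_1\rangle,\quad\eta_t:=F_t\langle e_1,e_2\rangle,\quad\ell_t:=F_t\langle e_1,e_3\rangle .
\]
The line $\ell_t$ joins $\xi_t$ to $w_t=\ell_t\cap\eta_t$, and $\dist(\xi_t,\eta_t)\ge2^{-O(n)}$.

If $z$ is the quarter turn about $e_3$, then $t\mapsto(F_{-t}^{\mathsf T})^{-1}z$ is again an $n$-bounded orbit. This \emph{duality} reverses time, exchanges $\xi$ with $\eta$, and exchanges $w$ with $\ell$. The following lemma says that $\xi$ codes the future and $\eta$ the past.

\begin{lem}\label{code}
Consider two $n$-bounded orbits. Let $k=t-s\ge0$, $\gamma=\gamma_{s,t}$ and $\gamma'=\gamma'_{s,t}$.
\begin{enumerate}
\item If $\gamma=\gamma'$, then $\dist(\xi_s,\xi_s')$ and $\dist(\eta_t,\eta_t')$ are at most $2^{-k+O(n)}$.
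\item There is a vector $v$ with $|v|=2^{k+O(n)}\dist(\xi_s,\xi'_s)$ and
$\|\gamma'\gamma^{-1}-v\,e_3^{\mathsf T}F_t^{-1}\|\le2^{O(n)}$.
Hence $\gamma$ has at most $2^{O(n)}$ possible values if $\xi_s$ lies in a given ball of radius $2^{-k+O(n)}$. The same holds with $\eta_t$ in place of $\xi_s$.
\item If $\gamma=\gamma'$, then the distance between the two flags $(w,\eta)$ at time $t$ is at most $2^{O(n)}$ times their distance at time $s$. The same holds for the flags $(\xi,\ell)$, with $s$ and $t$ exchanged.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from $2^{-2k/3}\gamma^{-1}=F_s\operatorname{diag}(2^{-k},2^{-k},1)F_t^{-1}$. Put $b_s=F_s'^{-1}F_s$. Then $\gamma'\gamma^{-1}=F_t'a_kb_sa_{-k}F_t^{-1}$. Conjugation by $a_k$ multiplies the entries $(1,3)$ and $(2,3)$ by $2^k$ and expands no others. These two entries of $b_s$ measure $\dist(\xi_s,\xi_s')$, which gives (2). If $\gamma=\gamma'$, then $b_t=a_kb_sa_{-k}$. The distance between the flags $(w,\eta)$ is measured by the entries below the diagonal, which gives (3). The remaining assertions follow by duality.
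\end{proof}

The next lemma is where the arithmetic of $\Gamma$ enters.

\begin{lem}\label{arith}
There is an absolute constant $C_1$ with the following property. Let $k\ge C_1n$ and $s=t-k$. Among the $n$-bounded orbits on $[t-C_1k,t+C_1k]$ for which $w_s$ and $w_t$ lie in two given balls of radius $2^{-C_1k}$, the code $\gamma_{s,t}$ takes at most $k^42^{O(n)}$ values. The same holds for $\ell$ in place of $w$.
\end{lem}

\begin{proof}
By duality it suffices to treat $w$. Fix one such orbit, with code $\gamma$. Let $w$ be a unit vector on $w_t$, and put $Q=2^{2k}$. Let $\mathcal S$ be the set of all $\delta=\gamma'\gamma^{-1}$, where $\gamma'$ runs through the codes in question. If $C_1$ is large, each $\delta\in\mathcal S$ satisfies $\|\delta^{\pm1}\|\le Q$ and $|\delta w-\lambda(\delta)w|\le Q^{-400}$ for some $\lambda(\delta)\in\R$.

We claim that all integer rows $p$ with $|p|\le Q^{10}$ and $|pw|\le Q^{-100}$ are multiples of a single row $p_0$. Otherwise the cross product of two of them is a vector $q\in\Z^3\setminus\{0\}$ with $|q|\le Q^{20}$ and $|q\times w|\le2Q^{-90}$. Then $v=F_t^{-1}q$ has $|v_1|\le Q^{21}$ and $|v_2|,|v_3|\le Q^{-89}$. So $|a_{-150k}v|\le2Q^{-4}$, which contradicts $n$-boundedness at time $t-150k$.

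The claim applies to the rows of $M=\delta_1\delta_2-\delta_2\delta_1$ and of $M\delta_3$, for $\delta_i\in\mathcal S$. Hence either the elements of $\mathcal S$ commute, or they all preserve the plane $\ker p_0$ and commute on it. In both cases they are simultaneously triangular over $\mathbb C$.

Their diagonals take only $O(k^3)$ values. Indeed, if the moduli of the diagonal entries of $\delta_1$ and $\delta_2$ agree up to a factor $2$, then the integer matrix $\delta_1\delta_2^{-1}$ has $O(1)$ possible characteristic polynomials. If $\delta_1$ and $\delta_2$ have the same diagonal, then $(\delta_1-\delta_2)^3=0$. Applying this to $w$ gives $|\lambda(\delta_1)-\lambda(\delta_2)|^3\ll Q^{-398}$. So $\delta_1-\delta_2$ has rank at most one, by the claim.

It remains to show that for any code $\gamma$ there are at most $k2^{O(n)}$ codes $\gamma'$ with $\gamma'\gamma^{-1}=\id+qp$, for a column $q$ and a row $p$. As the determinant is one, $\gamma\gamma'^{-1}=\id-qp$. By Lemma \ref{code}(2) we may assume that $\dist(\xi_s,\xi_s')\asymp2^{j-k}$ with $1\le j\le k$. The same lemma shows that $\ker p$ is within $2^{-j+O(n)}$ of both $\eta_t$ and $\eta_t'$. Thus, for given $j$, each of $\gamma'_{t-j,t}$ and $\gamma'_{s,t-j}$ has $2^{O(n)}$ possible values.
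\end{proof}

\subsection{Random orbits}
A probability measure $\nu$ on $[0,1)$ is \emph{$(n,T)$-regular} if
\[
\nu(J)\le2^n(|J|/|I|)^\sigma\nu(I)\quad\text{for all dyadic intervals }J\subset I\text{ with }|J|\ge2^{-T}.
\]
Regularity passes to the rescaled conditional measures on dyadic intervals. If successive blocks of binary digits are drawn from regular measures, each depending on the earlier digits, then the result is regular and the parameters add.

\begin{lem}\label{prune}
Let $T$ be large and $2^n\ge T^2$. Let $\nu$ be a probability measure on $\R$, and let $F\subset[0,1)$ have $\nu(F)\ge2^{-n}$. Suppose that $\nu(F\cap J)\le2^n(|J|/|I|)^\sigma\nu(5I)$ for all $J\subset I$ as above. By deleting from $F$ some dyadic intervals of length at least $2^{-T}$, with total mass $O(\nu(F)/T)$, one obtains a set on which the conditional measure is $(3n,T)$-regular.
\end{lem}

\begin{proof}
Repeatedly delete any such interval $I$ in which the remaining mass is positive but less than $2^{-2n}\nu(5I)$. The total loss is at most $5(T+1)2^{-2n}$. Every surviving $I$ retains mass at least $2^{-2n}\nu(5I)$.
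\end{proof}

For $y\in X$ and $r\in[0,1)$ write $r=r_t+2^{-t}\rho_t$, where $r_t\in2^{-t}\Z$ and $\rho_t\in[0,1)$. Put
\[
y_t:=a_tu_{r_t}y,\qquad\text{so that}\qquad a_tu_ry=u_{\rho_t}y_t .
\]
We call $(y,\nu)$ an \emph{$(n,T)$-bundle} if $\nu$ is $(n,T)$-regular and, almost surely, $\hgt(y_t)\le n$ for $0\le t\le T$. Probabilities then refer to $r$ drawn from $\nu$.

For each lattice $y'$ fix a matrix $g(y')$ which realises its height. Then $F_t:=g(y_t)^{-1}u_{-\rho_t}$ is a random $(n+1)$-bounded orbit. Here $w_t,\eta_t,\ell_t$ depend only on $y_t$, while $\xi_t$ moves along $\ell_t$ as a $2^{O(n)}$-bi-Lipschitz function of $\rho_t$.

\begin{lem}\label{frost}
There is $\sigma_1\in(0,\sigma]$ such that for every $(n,T)$-bundle, every $k\le\min\{t,T-t\}$ and every ball $B$ of radius $2^{-k}$, each of
\[
\Prob(\xi_t\in B\mid r_t),\quad\Prob(\eta_t\in B),\quad\Prob(w_t\in B),\quad\Prob(\ell_t\in B)
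\]
is at most $2^{O(n)-\sigma_1k}$.
\end{lem}

\begin{proof}
The first bound holds with exponent $\sigma$, by regularity. By Lemma \ref{code}(1), given $r_{t-j}$, each value of $\gamma_{t-j,t}$ therefore has probability at most $2^{O(n)-\sigma j}$. For $\eta_t$ take $j=k$ and use Lemma \ref{code}(2). For $w_t$ and $\ell_t$ take $j=k/C_1$ and use Lemma \ref{arith}, noting that $r_{t-j}$ determines $w_{t-j}$ and $\ell_{t-j}$. If $j<C_1n$ there is nothing to prove.
\end{proof}

\section{The entropy of the lines $\ell_t$}

Let $P=\{p\in G:p_{21}=p_{23}=0\}$ be the stabiliser of $\langle e_1,e_3\rangle$. Let $P_\rho$ and $G_\rho$ be the open balls of radius $\rho$ about $\id$ in $P$ and $G$. For $Y\subset X$ put
\[
|Y|_m:=\vol(P_1G_{2^{-m}}Y).
\]
Since $P_1G_{2^{-m}}$ is covered by $2^{O(n)}$ left translates of $P_{2^{-n}}G_{2^{-m-n}}$, we have
\begin{equation}\label{doub}
|Y|_m\le2^{O(n)}\vol(P_{2^{-n}}G_{2^{-m-n}}Y).
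\end{equation}
The aim of this section is the following result.

\begin{prop}\label{sat}
For each $\varepsilon\in(0,1)$ there are $R\ge1$ and $\kappa_0>0$ with the following property. Let $(y,\nu)$ be an $(n,T)$-bundle, where $T$ is a power of $2$ and $n\le\kappa_0T$. Then there is $m\in\{T/2,T/4,\dots,T/2^R\}$ such that, for all but $\varepsilon T/m$ of the multiples $t$ of $m$ in $[0,T)$,
\[
\Prob(y_t\in Y)\le\varepsilon\qquad\text{for every }Y\subset X\text{ with }|Y|_m\le2^{-\varepsilon m}.
\]
\end{prop}

\subsection{Information and the theorem of Ren and Wang}
For discrete random variables let $i(A|B):=-\log\Prob(A=a\mid B=b)$, evaluated at the sampled values $a,b$. This random variable satisfies the chain rule, and its mean is the entropy $H(A|B)$. Mutual information is denoted by $\MI(\cdot\,;\cdot)$.

In this subsection and the next, all objects depend on a parameter $m\to\infty$. We write $U\lesssim V$ if $\max\{0,U-V\}/m\to0$ in probability, and $U\approx V$ if also $V\lesssim U$. Indices $j,k\le m$ may vary with $m$. We use three rules.
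\begin{itemize}
\item[(I1)] If on some event $A$ takes at most $2^\lambda$ values for each value of $B$, then $i(A|B)\lesssim\lambda$ on that event.
\item[(I2)] $i(A|B,B')\lesssim i(A|B)$.
\item[(I3)] If $\MI(A,B;B')=o(m)$, then $i(A|B,B')\approx i(A|B)$.
\end{itemize}
The first two follow from Markov's inequality. More precisely, $i(A|B)-i(A|B,B')<-\lambda$ has probability at most $2^{-\lambda}$. In (I3) this difference also has mean $o(m)$, whence the claim.

Using finitely many affine charts, fix nested dyadic partitions of the projective plane and of its dual. For a point or line $A$, let $A^k$ be its cell of generation $k$. A family $\mathcal A$ of cells of generation $k$ is \emph{$(s,\vartheta)$-spread} if each cell of generation $j\le k$ contains at most $2^{\vartheta k-sj}\#\mathcal A$ of them. The following is \cite[Theorem 4.1]{RW}; passing to charts only affects constants.

\begin{thm}[Ren--Wang]\label{rw}
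Let $0<s\le1$, $0<a\le2$, $\varepsilon>0$ and $b=\min\{a,(s+a)/2,1\}$. There is $\vartheta>0$ such that the following holds for large $k$. Let $\mathcal A$ be a non-empty $(a,\vartheta)$-spread family of cells of points. For each $A\in\mathcal A$ let $\mathcal T_A$ be an $(s,\vartheta)$-spread family of $M$ cells of lines, each containing a line which meets $A$. Then $\#\bigcup_A\mathcal T_A\ge2^{(b-\varepsilon)k}M$.
\end{thm}

\begin{lem}\label{rwinfo}
Let $\xi$ be a random point on a random line $\ell$, and let $s,a,b$ be as above. If $i(\xi^j)\gtrsim aj$ and $i(\ell^j|\xi^k)\gtrsim sj$ for all $j\le k$, then
$i(\ell^k)-i(\ell^k|\xi^k)\gtrsim bk$.
\end{lem}

\begin{proof}
Otherwise there is $\varepsilon>0$ such that, along a subsequence, $k\ge\varepsilon m$ and the difference is at most $(b-2\varepsilon)k$ with probability at least $\varepsilon$. Take $\vartheta$ from Theorem \ref{rw}. By monotonicity in $j$, with probability tending to one we have
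\[
i(\xi^j)\ge aj-\vartheta k/2,\qquad i(\ell^j|\xi^k)\ge sj-\vartheta k/2\qquad\text{for all }j\le k .
\]
Also $i(\xi^k),i(\ell^k|\xi^k)\le3k$ with probability tending to one. So there is a set $\mathcal E$ of pairs of cells, of probability at least $2k^{-3}$, on which all these inequalities hold and the last two quantities have constant integer parts $U$ and $V$.

Let $\mathcal A$ consist of the cells $A$ with $\Prob(\mathcal E\mid\xi^k=A)\ge k^{-3}$. Then $\#\mathcal A\ge k^{-3}2^U$. For each $A\in\mathcal A$ we can choose a family $\mathcal T_A$ of $\lceil k^{-3}2^V\rceil$ cells paired with $A$ in $\mathcal E$. The displayed inequalities show that these families are spread as required. Each chosen cell of lines has probability at least $2^{-V-1-(b-2\varepsilon)k}$. So there are at most $2^{V+1+(b-2\varepsilon)k}$ of them, contrary to Theorem \ref{rw}.
\end{proof}

\subsection{Independence of past and future gives full entropy}

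\begin{lem}\label{local}
Consider a sequence of $(n,T)$-bundles and times $t\in[m,T-m]$, where $n=o(m)$. Omit the index $t$, and suppose that
\begin{equation}\label{indep}
\MI(\xi^m;w^m,\eta^m)+\MI(\eta^m;\xi^m,\ell^m)=o(m).
\end{equation}
Then $i(\ell^m)\gtrsim2m$.
\end{lem}

\begin{proof}
Put
\[
\Theta_k:=i(\ell^k|\xi^k),\qquad J_k:=i(\ell^k)-\Theta_k=i(\xi^k)-i(\xi^k|\ell^k).
\]
Given $\xi^j$ and $\eta^j$, the cells $\ell^j$ and $w^j$ determine each other up to $2^{O(n)}$ choices. Hence \eqref{indep} gives, for $j\le k$,
\[
i(\ell^j|\xi^k)\approx i(\ell^j|\xi^k,\eta^j)\approx i(w^j|\xi^k,\eta^j)\approx i(w^j|\eta^j).
\]
The last term does not involve $k$, so
\begin{equation}\label{theta}
i(\ell^j|\xi^k)\approx\Theta_j\approx i(w^j|\eta^j).
\end{equation}

\emph{Step 1: $\Theta_k\gtrsim\sigma_1k/4$.}
Let $\tilde w$ come from a second sample which is conditionally independent of the first given $(\xi^k,\ell^k)$. The cells $\xi^k$ and $w^k$ determine $\ell^k$ up to $2^{O(n)}$ choices. Therefore
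\begin{align*}
i(\xi^k,w^k,\tilde w^k)&\approx i(\xi^k,\ell^k,w^k)+i(\xi^k,\ell^k,\tilde w^k)-i(\xi^k,\ell^k)\\
&\approx i(\xi^k)+i(w^k)+i(\tilde w^k)-\Theta_k .
\end{align*}
So $\Theta_k\approx\log f$, where $f$ is the density of the law of $(\xi^k,w^k,\tilde w^k)$ with respect to the product $\Pi$ of its marginals. This law is carried by the set $\mathcal K$ of triples within $O(2^{-k})$ of a common line. Hence $\Prob(\log f\le\lambda)\le2^\lambda\Pi(\mathcal K)$, and it suffices to show that $\Pi(\mathcal K)\le2^{O(n)-\sigma_1k/4}$.

Take $w$, $\tilde w$ and $(\xi,\ell)$ from three independent samples, and let $L$ join $w$ and $\tilde w$. If the triple is in $\mathcal K$, then $\dist(w,\tilde w)\le2^{-k/2}$, or $\dist(\ell,L)\le2^{-k/4}$, or $\xi$ is within $O(2^{-k/4})$ of $\ell\cap L$. Lemma \ref{frost} bounds the probability of each case as required.

\emph{Step 2: $i(\ell^k)\lesssim2\Theta_k$.}
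Let $(w',\eta')$ come from a sample which is conditionally independent of the first given $(\xi^m,\ell^m)$. By \eqref{indep},
\[
\MI(\eta^m,\eta'^m;\xi^m,\ell^m)=o(m),\qquad\MI(\eta^m;\eta'^m)=o(m).
\]
Fix $\varepsilon\in(0,1/2)$ and put $j=\varepsilon m$. Since $i(\eta'^j|\eta^m)\gtrsim\sigma_1j$, we have $\dist(\eta,\eta')\ge2^{-j}$ with probability tending to one. If in addition $\dist(w,w')\le2^{-2j}$, then $w$ is within $O(2^{-j})$ of $\eta\cap\eta'$. On this event $i(\ell^j|\xi^m,\eta^m,\eta'^m)\lesssim0$ by (I1). But this quantity is $\approx\Theta_j\gtrsim\sigma_1j/4$. Thus $\dist(w,w')>2^{-2\varepsilon m}$ with probability tending to one.

Both $w$ and $w'$ are within $O(2^{-m})$ of $\ell$, so $w^k$ and $w'^k$ then determine $\ell^k$ up to $2^{O(\varepsilon m)}$ choices. As $\varepsilon$ is arbitrary,
\[
i(\ell^k)\approx i(\ell^k|\eta^k,\eta'^k)\lesssim i(w^k|\eta^k)+i(w'^k|\eta'^k)\approx2\Theta_k .
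\]
In the last step we applied \eqref{theta} to both samples, which share the value of $\Theta_k$.

\emph{Step 3: iteration.}
By Step 2 and the first bound of Lemma \ref{frost},
\begin{equation}\label{boot}
\Theta_k\gtrsim J_k,\qquad i(\xi^k)\gtrsim J_k+\sigma_1k .
\end{equation}
Step 1, \eqref{theta} and Lemma \ref{rwinfo} with $s=a=\sigma_1/4$ give $J_k\gtrsim\sigma_1k/4$ for all $k$. Suppose that $J_k\gtrsim sk$ for all $k$, where $0<s\le1$. By \eqref{theta} and \eqref{boot}, Lemma \ref{rwinfo} applies with $a=s+\sigma_1$. It gives $J_k\gtrsim\min\{s+\sigma_1/2,1\}k$ for all $k$. After finitely many rounds we have $J_m\gtrsim m$, and so $i(\ell^m)=J_m+\Theta_m\gtrsim2m$.
\end{proof}

\subsection{Choice of the scale}

\begin{proof}[Proof of Proposition \ref{sat}]
Let $K$ be a large power of $2$, let $2^R=K^K$, and let $\kappa_0$ be small in terms of $K$. Put $Z(m)=\sum_tH(\gamma_{t,t+m})$, summed over the multiples $t$ of $m$ in $[0,T)$. By Lemma \ref{code}(2), $0\le Z(m)\le3T$ for $m\ge T/2^R$. Hence some $m\in\{T/K,\dots,T/K^K\}$ satisfies $Z(m)-Z(Km)\le3T/K$.

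Write $c_t=\gamma_{t,t+m}$, $A_t=(w_t^m,\eta_t^m)$ and $B_t=(\xi_t^m,\ell_t^m)$. For $s\le t$, Lemma \ref{code}(3) shows that $A_s$ and $\gamma_{s,t}$ determine $A_t$ up to $2^{O(n)}$ choices. Summing over $t=s,s+m,\dots,s+(K-1)m$, the chain rule gives
\[
H(\gamma_{s,s+Km})\le H(A_s)+\sum_t\big(H(c_t|A_t)+O(n)\big).
\]
Here $H(A_s)\ll m$. Adding over the multiples $s$ of $Km$, we obtain
\[
\sum_t\MI(c_t;A_t)\le Z(m)-Z(Km)+O(T/K)\ll T/K .
\]
The same argument backwards in time gives $\sum_t\MI(c_{t-m};B_t)\ll T/K$. By Lemma \ref{code}(1), for all but a proportion $O(K^{-1/2})$ of the times $t$, we have $t\ge m$ and the left side of \eqref{indep} is at most $K^{-1/2}m$. If $K$ is large enough, each such $t$ satisfies
\[
\Prob\big(i(\ell_t^m)<(2-\varepsilon/2)m\big)\le\varepsilon/2 ,
\]
since counterexamples with $K\to\infty$ would contradict Lemma \ref{local}.

Now let $|Y|_m\le2^{-\varepsilon m}$. For $y'\in Y$ with $\hgt(y')\le n$, consider the set $P_1G_{2^{-m}}g(y')\subset G$. It has Haar measure $\gg2^{-2m}$, and the line $g^{-1}\langle e_1,e_3\rangle$ varies on it by at most $2^{-m+O(n)}$. All these sets lie in a region on which $G\to X$ is at most $2^{O(n)}$ to one. So on the event $y_t\in Y$ the cell $\ell^m_t$ takes at most $2^{2m+O(n)}|Y|_m$ values. Hence
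$\Prob(y_t\in Y)\le\varepsilon/2+2^{O(n)-\varepsilon m/2}\le\varepsilon$.
\end{proof}

\section{Dynamical cocycles versus lines}

Fix $\varphi$ and $\beta$. Let $z_\theta$ be the rotation by $\theta$ about $e_3$, which commutes with $a_t$. Put
\[
\Phi^\theta_t(y):=\sum_{j=0}^{t-1}\varphi(z_\theta a_jy),\qquad
\BB(n,t):=\{h\in G:\|a_jha_{-j}-\id\|\le2^{-n}\text{ for }0\le j\le t\}.
\]
Call $y$ \emph{$(n,T,D)$-typical} if $\|\Phi_t^\theta(hy)-t\beta\|\le D$ for all $t\le T$ and $h\in\BB(n,t)$. Let $\Omega_\theta(n,T,D)$ be the set of $y$ for which there is an $(n,T)$-regular $\nu$ such that $u_ry$ is $(n,T,D)$-typical for $\nu$-almost every $r$. This set increases with $n$ and $D$, and decreases with $T$. Since $\NN$ is rotation invariant, for either kind of observable there is a function $\omega$, tending to $0$ at $0$, with
\begin{equation}\label{rot}
\Omega_\theta(n,T,D)\subset\Omega_{\theta'}\big(n,T,D+T\omega(|\theta-\theta'|)\big).
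\end{equation}

We call the direction $\theta$ \emph{rich} for $\sigma$ if for each $\kappa>0$ and all large $N$ there is a power of two $T\in[N,N^2]$ with
\begin{equation}\label{rich}
\vol\big(\operatorname{int}\Omega_\theta(\kappa T,T,\kappa T)\big)\ge2^{-\kappa T}.
\end{equation}
By \eqref{rot} and compactness, the rich directions form a closed set, and the threshold for $N$ can be chosen uniformly on it. In the next two lemmas $T$ is large and $2^n\ge T^2$.

\begin{lem}\label{robust}
For a suitable $C$ we have $P_{2^{-Cn}}G_{2^{-T-Cn}}\Omega_\theta(n,T,D)\subset\Omega_\theta(Cn,T,D)$.
\end{lem}

\begin{proof}
Consider a point $pgy$ of the left side, and let $\nu$ be the measure attached to $y$. For $r\in[0,1]$ put $r'=(rp_{11}-p_{13})/(p_{33}-rp_{31})$. Then $p'=u_{r'}pu_{-r}$ is within $O(2^{-Cn})$ of $\id$, and its entries $(1,3)$ and $(2,3)$ vanish. We have $u_{r'}pgy=p'(u_rgu_{-r})u_ry$ and
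\[
\BB(Cn,t)\,p'(u_rgu_{-r})\subset\BB(n,t)\qquad\text{for }t\le T .
\]
So $u_{r'}pgy$ is $(Cn,T,D)$-typical whenever $u_ry$ is $(n,T,D)$-typical. The map $r\mapsto r'$ is $O(2^{-Cn})$-close to the identity in $C^1$. If $Cn\le T$, regularity shows that the image of $\nu$ gives mass at least $1/2$ to $[0,1)$, and we apply Lemma \ref{prune} to this image. If $Cn>T$, every measure is $(Cn,T)$-regular. We may then use the point mass at one typical $r$, because $u_rpgu_{-r}\in\BB(2n,T)$ once $C$ is doubled.
\end{proof}

Next we upgrade \eqref{rich} to an exponentially small exceptional set.

\begin{lem}\label{boost}
Suppose that $O=\operatorname{int}\Omega_\theta(n,T,n)$ has volume at least $2^{-n}$. Let $\varepsilon\in(0,1)$ and $Cn/\varepsilon\le m\le T$, with $C$ large. Then
\[
|X\setminus\Omega_\theta(Cn,m,C\varepsilon m)|_m\le2^{-\varepsilon m/4}.
\]
\end{lem}

\begin{proof}
Let $S\subset P$ be the copy of $\SL_2(\R)$ in the coordinates $1$ and $3$. Convolve $1_O$ with a smooth probability density on $S$, supported at scale $2^{-O(n)}$. By Lemma \ref{robust} we obtain $\psi:X\to[0,1]$, with integral $\vol(O)$, which vanishes outside $\Omega_\theta(O(n),T,n)$.

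The representation of $S$ on the functions of mean zero in $L^2(X)$ is tempered, since it extends to $S\ltimes\R^2$ without $\R^2$-invariant vectors \cite[Chapter V]{HT}. By \cite{CHH}, its matrix coefficients are bounded by the Harish-Chandra function times Sobolev norms taken along $S$. In particular,
\[
\big|\langle\psi\circ u_j,\psi\rangle-\vol(O)^2\big|\le2^{O(n)}(1+|j|)^{-1/2}.
\]
Put $L=\varepsilon m$. By Chebyshev's inequality, all $y$ outside a set of volume $2^{O(n)-L/2}$ satisfy
\[
2^{-L}\sum_{0\le j<2^L}\psi(u_ja_Ly)\ge2^{-n-1}.
\]
For such $y$, the set of $r$ with $y_L\in\Omega_\theta(O(n),T,n)$ has Lebesgue measure at least $2^{-n-1}$. Lemma \ref{prune} turns it into a regular law for the first $L$ digits. We continue with the measure attached to $y_L$. As $\varphi$ is bounded, this shows that $y\in\Omega_\theta(O(n),m,O(\varepsilon m))$.

By Lemma \ref{robust}, for large $C$ the latter set is disjoint from $P_\rho G_{\rho2^{-m}}Y$. Here $Y$ is the complement in the statement and $\rho=2^{-O(n)}$, with implied constant independent of $C$. Now use \eqref{doub}.
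\end{proof}

The last lemma of this section deals with the discontinuities of $\NN$.

\begin{lem}\label{ties}
Fix $\kappa>0$, and let $(y,\nu)$ be an $(n,T)$-bundle with $n\ge\kappa T$ and $T$ large. With probability at least $1/2$,
\[
\|\Phi^\theta_k(ha_tu_ry)-\Phi^\theta_k(a_tu_ry)\|\le Cn\qquad\text{whenever }t+k\le T,\ h\in\BB(Cn,k).
\]
\end{lem}

\begin{proof}
This is clear for uniformly continuous $\varphi$, so let $\varphi=\NN$. Let $C_0$ and $C_2$ be large constants, and let $C_2n\le j\le T-C_2n$. The set $V_j$ of non-zero vectors of $y_j$ of length at most $C_0$ has $2^{O(n)}$ elements.

A non-zero $v\in y_j$ of length at most $2C_0$ has $|v_3|\ge2^{-O(n)}$, because $|a_{-4n}u_{\rho_j}v|\ge2^{-n-1}$. Applying this to $v\pm v'$, we get $|v_3^2-v_3'^2|\ge2^{-O(n)}$ for $v\ne\pm v'$ in $V_j$. Now $v_3^2-v_3'^2$ is the leading coefficient of the quadratic polynomial
\[
\rho\mapsto|(u_\rho v)_+|^2-|(u_\rho v')_+|^2 .
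\]
So, given $r_j$, its value at $\rho_j$ has modulus less than $2^{-C_2n}$ with probability at most $2^{O(n)-\sigma C_2n/2}$. For large $C_2$, with probability at least $1/2$ this happens for no $j,v,v'$.

In that case, perturbing $a_ju_ry$ by $2^{-Cn}$, with $C$ large, changes none of the comparisons which decide minimality among these vectors. It also moves the time of a minimal vector near $j$ by less than $1$. So the two counts can differ only through times within $O(n)$ of the ends of $[t,t+k]$.
\end{proof}

\section{Multifractal formalism for curves}

Since $E(a_ty)=2^tE(y)$, after passing to a subarc and rescaling we may parametrise an arc by $c:[0,1]\to\R^2$ with $|c'|=1$. Let $\theta(s)$ be the direction of $c'(s)$. If $[s_0,s_0+2^{-t_0})$ is a dyadic interval and $r\in[0,1)$, then Taylor's formula gives
\begin{equation}\label{taylor}
a_{t_0}u\big(c(s_0+2^{-t_0}r)\big)y=z_{\theta(s_0)}\,u(x)\,u_r\,y',\qquad|x|\ll2^{-t_0},
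\end{equation}
where $y':=z_{\theta(s_0)}^{-1}a_{t_0}u(c(s_0))y$.

\subsection{The lower bound}
For a primitive subgroup $\Delta\subset y$ of rank one or two, let $\psi_{\Delta,t}(s)$ be the covolume of $a_tu(c(s))\Delta$. We call $(c,y)$ \emph{non-divergent} if the following hold.
\begin{itemize}
\item[(a)] For each affine function $f$, interval $I$ and $\varepsilon>0$, the set of $s\in I$ with $|f(c(s))|<\varepsilon\sup_I|f\circ c|$ consists of $O(1)$ intervals of length $\ll\varepsilon^{1/2}|I|$.
\item[(b)] $\sup_s\psi_{\Delta,t}(s)\gg1$, uniformly in $\Delta$ and $t\ge0$.
\end{itemize}
Condition (a) holds for segments, and for short arcs with non-vanishing curvature. Condition (b) always holds in rank one. In rank two, let $p=(p_+,p_3)$ be a primitive dual vector which defines $\Delta$. Then
\begin{equation}\label{covol}
\psi_{\Delta,t}(s)=\big|\big(2^{-t/3}p_+,\ 2^{2t/3}(p_3-p_+\cdot c(s))\big)\big| .
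\end{equation}
So (b) holds for every $y$ if $c$ is not straight. For a segment, $\sup_s\psi_{\Delta,t}\le1$ confines $p$ to a box of volume $O(2^{-t})$. By Siegel's mean value formula and the Borel--Cantelli lemma, (b) then holds for almost every $y$. For $y=\Z^3$ and a segment of $\{(s,as+b)\}$, the bound $\sup_s\psi_{\Delta,t}\le\rho$ gives $|p_2|\le\rho2^{t/3}$ and $|p_1+ap_2|,|p_3-bp_2|\ll\rho2^{-2t/3}$. For small $\rho$ this is excluded by \eqref{dio}.

The next lemma is the non-divergence estimate of Kleinbock and Margulis \cite{KM}. We repeat their argument because our measures need not be doubling, and because the dependence on $n$ matters.

\begin{lem}\label{nondiv}
Let $(c,y)$ be non-divergent and let $I$ be a dyadic interval of length $2^{-l}$. Let $\nu$ be a probability measure on $I$ with $\nu(J')\le2^n(|J'|/|J|)^{\sigma/2}\nu(J)$ for all dyadic $J'\subset J\subset I$. Then for all $t,A\ge0$,
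\[
\nu\{s:\hgt(a_tu(c(s))y)>A\}\le2^{O(n+l)-\sigma A/8}.
\]
\end{lem}

\begin{proof}
Write $\psi_\Delta=\psi_{\Delta,t}$. By (a), the suprema of $\psi_\Delta$ on a dyadic interval $J$ and on its parent are comparable, and
\[
\nu\{s\in J:\psi_\Delta(s)<\varepsilon\sup\nolimits_J\psi_\Delta\}\ll2^n\varepsilon^{\sigma/4}\nu(J).
\]
By (b) there is $\rho=2^{-O(l+1)}\le1$ with $\sup_I\psi_\Delta\ge\rho$ for all $\Delta$. Consider the maximal dyadic $J\subset I$ on which some $\psi_\Delta$ has supremum less than $\rho$, and choose one such $\Delta_J$ for each. Within each $J$ do the same once more, using only subgroups which form a complete flag with $\Delta_J$. By maximality, all the chosen functions have supremum $\gg\rho$ on their intervals. So outside a set of measure $O(2^n\varepsilon^{\sigma/4})$ they are at least $\varepsilon\rho$.

At each remaining $s$, the subgroups chosen form a possibly empty flag with covolumes in $[\varepsilon\rho,\rho]$. Any primitive subgroup which can be added to this flag has covolume at least $\rho$. Given $v\in y\setminus\{0\}$, let $\Delta$ be the largest member of the flag which does not contain $v$, or $\Delta=0$ if there is none. Then the image of $\Delta+\Z v$ has covolume at least $\varepsilon\rho$, so the image of $v$ has length at least $\varepsilon\rho$. Take $\varepsilon\rho=C2^{-A/2}$.
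\end{proof}

We cannot prescribe the scale $m$ in Proposition \ref{sat}. The following construction is designed to succeed whichever scale occurs.

\begin{lem}\label{stage}
Let $\varepsilon>0$ be small, let $\kappa$ be small in terms of $\varepsilon$, and let $T$ be a power of $2$, large in terms of $\kappa$, which satisfies \eqref{rich}. For every $y\in X$ there is a $(\kappa^{1/2}T,T)$-regular measure $\nu_y$ with the following property. If
\begin{equation}\label{low}
\nu_y\{\max\nolimits_{t\le T}\hgt(y_t)>\kappa^{1/4}T\}\le\varepsilon ,
\end{equation}
then
\[
\int\sup_{|x|\le2^{1-T}}\|\Phi^\theta_T(u(x)u_{r_T}y)-T\beta\|\,d\nu_y(r)\ll\varepsilon T .
\]
\end{lem}

\begin{proof}
Take $R$ and $\kappa_0$ from Proposition \ref{sat}, applied with $\varepsilon/4$, and put $n=\kappa T$. For $m\in\{T/2,\dots,T/2^R\}$ let $Y_m$ be the exceptional set of Lemma \ref{boost}.

We draw the digits of $r$ as follows. Suppose that $t$ digits have been drawn. Take the largest of these $m$ which divides $t$ and satisfies $y_t\notin Y_m$. Draw $m$ further digits from the measure attached to $y_t\in\Omega_\theta(Cn,m,C\varepsilon m)$. If there is no such $m$, draw $T/2^R$ uniform digits, and call them \emph{wasted}. The resulting measure $\nu_y$ is $(C2^Rn,T)$-regular, as required.

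Suppose that a digit is wasted. Then for \emph{every} $m$, the block $(t,t+m]$ with $m\mid t$ which contains it has $y_t\in Y_m$. Indeed, a draw which straddles time $t$ would contain the whole block, so a new draw begins at $t$. If $y_t\notin Y_m$, that draw would also contain the whole block.

Now assume \eqref{low}. By Lemma \ref{prune}, removing mass at most $2\varepsilon$ leaves a $(3\kappa^{1/4}T,T)$-bundle. Proposition \ref{sat} provides one $m$ for which the expected proportion of blocks with $y_t\in Y_m$ is $O(\varepsilon)$. So the expected number of wasted digits is $O(\varepsilon T)$.

Finally consider a draw of length $m$, beginning at $t$, which is not wasted. The lattice $a_tu(x)u_{r_T}y$ differs from a typical one by some $u(x')$ with $|x'|\ll2^{-m}$, and $u(x')\in\BB(Cn,m-O(n))$. So this draw contributes an error $O(\varepsilon m)$.
\end{proof}

\begin{prop}\label{lower}
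If $(c,y)$ is non-divergent and each $\theta(s)$ is rich for $\sigma$, then $\dim_Hc^{-1}E(y)\ge\sigma$.
\end{prop}

\begin{proof}
Put $N_l=2^{4^l}$. Let $\varepsilon_l\to0$ and $\kappa_l\to0$ so slowly that the following hold for all $l\ge l_0$. First, $\kappa_l\ge1/N_l$, and Lemma \ref{stage} applies with $\varepsilon_l,\kappa_l$ whenever $T\ge N_l$. Secondly, for each dyadic $I$ of length $2^{-l}$ there is a power of two $T(I)\in[N_l,N_l^2]$ which satisfies \eqref{rich}, with $\kappa=\kappa_l$, for all $\theta\in\theta(I)$. This is possible by \eqref{rot}.

We define a random $s\in[0,1)$, with law $\nu$. Its first $N_{l_0}^8$ digits are uniform. The digits in $(N_l^8,N_{l+1}^8]$ form the $l$-th epoch. It is cut into stages of length $T=T(I)$, where $I\ni s$ has length $2^{-l}$. In the stage which begins at time $t_0$ we draw $T$ digits from $\nu_{y'}$, with $y'$ and $\theta=\theta(s_0)$ as in \eqref{taylor}. Note that $T\le t_0^{1/4}$. By regularity, dyadic intervals of length $2^{-t}$ have mass at most $2^{-(\sigma-o(1))t}$. It therefore suffices to show that $c(s)\in E(y)$ almost surely.

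Condition on $I$, and make the digits after the $l$-th epoch uniform. This measure satisfies the hypothesis of Lemma \ref{nondiv} with $n=2\kappa_l^{1/2}T$. Indeed, complete stages lose nothing at exponent $\sigma/2$, at most two stages are incomplete, and stages of earlier epochs have length at most $N_l^{1/2}\le\kappa_l^{1/2}T$. Hence at each time of the epoch,
\[
\nu\{s:\hgt(a_tu(c(s))y)>\kappa_l^{1/4}T/2\}\le2^{-\sqrt{N_l}}
\]
for large $l$. These bounds remain summable after multiplication by $N_{l+1}^8/\varepsilon_l$. By Markov's inequality and the Borel--Cantelli lemma, almost surely the height is $o(t)$ and \eqref{low} holds in all but finitely many stages.

Let the $k$-th stage begin at $t_k$ and have length $T_k$, and let $W_k$ be the supremum in Lemma \ref{stage} for this stage. By \eqref{taylor}, $W_k$ bounds the deviation from $T_k\beta$ of the Birkhoff sum over the stage. Its expectation $\overline W_k$, given the earlier stages, is almost surely $o(T_k)$. Since $W_k\ll t_k^{1/4}$ and $t_k\ge k$, the martingale $\sum(W_k-\overline W_k)/t_k$ is bounded in $L^2$. By Kronecker's lemma, $\sum_{j\le k}W_j=o(t_k)$ almost surely.
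\end{proof}

\subsection{The upper bound}

\begin{prop}\label{upper}
Let $c$ be any arc and let $y\in X$. If $\dim_Hc^{-1}E(y)>\sigma$, then some $\theta(s_*)$ is rich for $\sigma$.
\end{prop}

\begin{proof}
Choose $\sigma_0>\sigma$ and $s_*$ such that every neighbourhood of $s_*$ meets $c^{-1}E(y)$ in dimension greater than $\sigma_0$. Put $\theta=\theta(s_*)$. Fix $\kappa\in(0,1)$, take $R$ and $\kappa_0$ from Proposition \ref{sat} with $\varepsilon=\kappa/4$, and let $\kappa_1$ be small in terms of these.

By the theorems of Frostman and Egorov, there is a probability measure $\nu_0$ with $\nu_0(I)\le C(\nu_0)|I|^{\sigma_0}$, on whose support both limits defining $E(y)$ are uniform. We take it in a neighbourhood of $s_*$ on which $\omega(|\theta(s)-\theta|)\le\kappa_1$.

Let $N$ be large and put $M=N^2$. Let $2^{-f_s(t)}$ be the mass of the dyadic interval of length $2^{-t}$ which contains $s$. Outside a set of measure $O(M^22^{-N})$ we have $f_s(t)-f_s(t')\le t-t'+N$ for all $t'\le t\le M$. Then $v\mapsto f_s(vM)/M$ is within $o(1)$ of the compact family of non-decreasing $1$-Lipschitz functions $f$ on $[0,1]$ with $f(0)=0$ and $f(1)\ge\sigma_0$. Each such $f$ has $f'(v_0)\ge\sigma_0$ at some $v_0\in(0,1)$. So for some small $\lambda\le v_0/3$,
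\[
f(v)-f(v')\ge\sigma(v-v')-\kappa_1\lambda/4\qquad\text{for }v_0\le v'\le v\le v_0+\lambda .
\]
By compactness, finitely many intervals $[v_0,v_0+\lambda]$ serve a neighbourhood of the whole family, with $3$ in place of $4$. Hence there are $t_0$ and a power of two $T$, with $M\ll_{\kappa_1}T\le t_0/2$ and $t_0+T\le M$, such that the set of $s$ with
\[
f_s(t)-f_s(t')\ge\sigma(t-t')-\kappa_1T\qquad\text{for }t_0\le t'\le t\le t_0+T
\]
has measure $\gg_{\kappa_1}1$. Choose a dyadic interval $[s_0,s_0+2^{-t_0})$ in which this set has relative measure $\gg_{\kappa_1}1$, and rescale it as in \eqref{taylor}.

Put $n=\kappa_1T$. The heights up to time $M$ are $o(n)$. Applying Lemmas \ref{prune}, \ref{ties} and \ref{prune} in turn, we obtain an $(O(n),T)$-bundle $(y',\nu)$ on which the conclusion of Lemma \ref{ties} holds almost surely. The element $u(x)$ in \eqref{taylor} lies in $\BB(Cn,T)$, as $t_0\ge2T$. Along the curve, the Birkhoff sum over any $k$ consecutive times in $[0,M]$ is $k\beta+o(n)$. Hence $u_{\rho_t}y'_t$ is $(Cn,T-t,Cn)$-typical for the direction $\theta$, after enlarging $C$. The law of $\rho_t$ given $r_t$ is regular, so almost surely
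\[
y_t'\in\Omega_\theta(Cn,m,Cn)\qquad\text{whenever }t+m\le T .
\]
Proposition \ref{sat} now gives a power of two $m\in[T/2^R,T]$ with $|\Omega_\theta(Cn,m,Cn)|_m>2^{-\kappa m/4}$. By \eqref{doub} and Lemma \ref{robust}, the interior of $\Omega_\theta(O(n),m,O(n))$ has volume at least $2^{-\kappa m/4-O(n)}$. For small $\kappa_1$ this is \eqref{rich} with $m$ in place of $T$. Finally, $m\in[N,N^2]$ for large $N$.
\end{proof}

\subsection{From one direction to all directions}
We use two theorems of Marstrand on Borel sets $A\subset\R^2$ (see \cite[Chapters 7, 8 and 10]{Mat}).
\begin{itemize}
\item[(M1)] If $A$ meets each line in a parallel family of positive measure in dimension at least $\sigma$, then $\dim_HA\ge1+\sigma$.
\item[(M2)] If $\dim_HA>1+\sigma$, then in almost every direction there is a line which meets $A$ in dimension greater than $\sigma$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{main2}]
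Let $\mathfrak s$ be the supremum of $\dim_H(\CC\cap E(y))$ over all arcs $\CC$ and all $y\in X$. By (M2), $\dim_HE(y)\le1+\mathfrak s$ for every $y$. This proves the theorem if $\mathfrak s=0$.

Otherwise let $0<\sigma<\sigma'<\mathfrak s$. By Proposition \ref{upper}, some direction is rich for $\sigma'$. Foliate a unit square by segments in this direction. By Fubini's theorem there is $y^*\in X$ for which almost all of them are non-divergent. Proposition \ref{lower} and (M1) give $\dim_HE(y^*)\ge1+\sigma'$. By (M2) and Proposition \ref{upper}, almost every direction is rich for $\sigma$. Since the rich directions form a closed set, all directions are rich.

Proposition \ref{lower} now shows that $\dim_Hc^{-1}E(y)=\mathfrak s$ for every non-divergent pair $(c,y)$. In each of the asserted cases of equality, $\CC$ has a subarc which gives such a pair. Finally, apply this to the vertical translates of an arc of a parabola. After straightening them, (M1) gives $\dim_HE(y)\ge1+\mathfrak s$ for every $y$. Thus $\mathfrak d=\mathfrak s$.
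\end{proof}

\section{Multifractal formalism for best approximations}

The minimal vectors of $u(x)\Z^3$ with $v_3\ne0$ are those given by the best approximations of $x$. Their times are $t_n=\log(q_n/d_n)$, and at time $t_n$ we have $\lambda_1\asymp(q_nd_n^2)^{1/3}$. If $x\in\LL(\alpha)$, then $x$ is not very well approximable and $t_n/n\to3\alpha/(2\ln2)$. Conversely, these two properties give $\log(q_nd_n^2)=o(n)$, and hence $x\in\LL(\alpha)$. Therefore
\[
\LL(\alpha)=E(\Z^3)\qquad\text{for }\varphi=\NN,\quad\beta=\frac{2\ln2}{3\alpha},
\]
and the formula in Theorem \ref{main1} follows from Theorem \ref{main2}. The remaining assertion is contained in the next proposition. As in \cite{Ch}, the orbits make long excursions near rational lines.

\begin{prop}\label{exc}
For $\alpha>\alpha_0$, the points of $\LL(\alpha)$ which are singular on average have dimension at least $\frac23(1+\tau_D(\alpha))$.
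\end{prop}

\begin{proof}
We describe one step of a Cantor construction. Let $K\subset X$ be compact, let $\varepsilon>0$ be small, and let $A$ be large in terms of $K$, $\varepsilon$ and $\alpha$. Given $y\in K$, choose a primitive dual vector $p$ with $|p_3|\le|p_+|/4$ and $|p|\asymp_K1$. Let $\Delta\subset y$ be its kernel. Write the line $p_+\cdot x=p_3$ as $\{x_0+se\}$, with $|x_0|\le1/4$ and $|e|=1$, and let $e'$ be a unit normal.

The lattice $\Delta_s=u(x_0+se)\Delta$ lies in the plane $\langle e,e_3\rangle$. There $a_t$ acts, up to a scalar, as $\operatorname{diag}(2^{t/2},2^{-t/2})$. On a subinterval of $[-1/4,1/4]$ of length $\gg_K1$ we can write
\[
\Delta_s=b(s)\begin{pmatrix}1&\zeta(s)\\0&1\end{pmatrix}\Z^2,
\]
where $b(s)$ is lower triangular, $b(s)^{\pm1}$ is bounded, and $\zeta$ is bi-Lipschitz, uniformly on $K$. Apart from boundedly many, the minimal vectors of $\Delta_s$ with positive time correspond to the convergents of $\zeta(s)$. Their times are $\log(q_jq_{j+1})+O_K(1)$.

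The level set which defines $\tau_D(\alpha)$ has the same dimension in every interval. Hence there are $2^{(\tau_D(\alpha)-O(\varepsilon))A}$ values of $s$, separated by $2^{-(1-\varepsilon)A}$, with the following two properties. First, $\Delta_s$ has $A\ln2/\alpha+O(\varepsilon A)$ minimal times in $[0,A]$. Secondly, for $0\le t\le2A$ the unimodular rescaling of $a_t\Delta_s$ has $\lambda_1\ge2^{-\varepsilon A/100}$. By the second property, at some integer time $A'\in[A-\varepsilon A/2,A]$ this rescaling lies in an absolute compact set. By pigeonholing we may take the same $A'$ for all $s$.

Put $T=\frac32(A'-\log|p_+|)$, and consider the points
\[
x=x_0+se+2^{-A'}z,\qquad|z-e'|\le1/2 .
\]
They contain $2^{(1+\tau_D(\alpha)-O(\varepsilon))A}$ balls of radius $2^{-T}$ which lie in the unit ball and are $2^{-T}$-separated. By \eqref{covol}, the covolume of $a_tu(x)\Delta$ is
\[
\asymp|p_+|\max\{2^{-t/3},2^{2t/3-A'}\}.
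\]
At time $A'$ this sublattice has bounded shape, and $|v_3|\ll|v_+|$ on its plane. So its shape stays bounded afterwards, and none of its vectors has time beyond $A'+O(1)$. At time $T$ its covolume is $\asymp1$. All these constants are absolute, so $a_Tu(x)y$ lies in an absolute compact set. We take this set for $K$.

For $\varepsilon A\le t\le T-\varepsilon A$ the covolume is at most $2^{-\varepsilon A/4}$. So the orbit is far in the cusp, and the minimal vectors with these times are exactly those of $u(x)\Delta$. For $\varepsilon A\le t\le A-2\varepsilon A$ they correspond to those of $\Delta_s$. Indeed, the perturbation $u(2^{t-A'}z)$ fixes third coordinates and has size at most $2^{-\varepsilon A}$. It could change a comparison between $v\ne\pm v'$ only if $|v_+|$ and $|v_+'|$ agreed to within $2^{-\varepsilon A/2}\lambda_1$. Then one of $v\pm v'$ would violate the second property at time $t+\varepsilon A/2$. Hence $u(x)y$ has $\beta T+O(\varepsilon T)$ minimal times in $[0,T)$.

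Now repeat this step inside each ball, starting from $a_Tu(x)y\in K$, where $x$ is the centre. Begin with $\Z^3$, which we may include in $K$. Let $\varepsilon\to0$ and $A\to\infty$ so slowly that each $T$ is negligible compared with the sum of the earlier ones. Every point of the resulting Cantor set lies in $E(\Z^3)=\LL(\alpha)$ and is singular on average. Since $T=(3/2+O(\varepsilon))A$, the mass distribution principle gives the stated dimension.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For (2) take $\varphi=\lambda_1$ and $\beta=0$. Then $E(\Z^3)$ is the set of points which are singular on average and not very well approximable. Its dimension is at most $4/3$ by \cite[Corollary 1.2]{KKLM}, and at least $4/3$ by Proposition \ref{exc} with $\alpha=\chi$.

For (1) let $(\varphi_j)$ be dense in the unit ball of $C_0(X)$. Take $\varphi=(2^{-j}\varphi_j)_j$, with values in $\ell^\infty$, and $\beta=\int\varphi\,d\mu$. The height has bounded increments, so it is $o(t)$ along any orbit which is generic for a probability measure. Thus $E(y)$ is the set of $x$ for which $u(x)y$ is generic for $\mu$.

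For $\mu$-almost every $y$, the leafwise measure of $\mu$ along $u(\R^2)$ is carried by $E(y)$. It has local dimension $h$ almost everywhere, by \cite[Theorem 7.6]{EL}. Hence $\mathfrak d\ge h-1$.

Conversely, take a finite partition of $X$ with $\mu$-null boundaries, in which one atom has measure less than $\varepsilon$. Let the others lie in a compact set and have diameter much smaller than some $\rho$ below its injectivity radius. For all large $T$, the itinerary of length $T$ of a generic point belongs to a fixed set of $2^{(h+\varepsilon)T}$ words, each with at most $\varepsilon T$ visits to the large atom. Under $a_1$, a square of side $\rho$ in a $u(\R^2)$-orbit becomes four such squares, but its intersection with a given small atom is covered by one. So the points of a unit square with one of these itineraries are covered by $O_\rho(2^{(h+3\varepsilon)T})$ squares of side $\rho2^{-T}$. Hence $\dim_HE(y)\le h$, and $\mathfrak d=\max\{0,h-1\}$.
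\end{proof}

\end{document}
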